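\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\D}{\mathbf D}
\newcommand{\Hyp}{\mathbf H}
\newcommand{\Ein}{\mathbf{Ein}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\PPL}{\mathsf{PPL}}
\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\dev}{\mathsf{dev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Markowitz hyperbolicity and quasi-homogeneous domains]{On Markowitz hyperbolicity and quasi-homogeneous domains: two elementary proofs}
\author{Claude}
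\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2025, A. Chalumeau characterized the conformal manifolds on which Markowitz's pseudodistance is a distance, and used this to classify the quasi-homogeneous domains of the Einstein--de Sitter half-space. We give short, mutually independent proofs of both theorems. The characterization follows from one reparametrization of a lightlike geodesic by a homography. The classification is deduced from Liouville's theorem and elementary geometry of Minkowski space, without any invariant distance.
\end{abstract}

\maketitle

\section{Introduction}

Invariant distances of Kobayashi type are a classical way to control the automorphisms of a complex or projective manifold. Markowitz \cite{Ma} constructed one in conformal pseudo-Riemannian geometry. Give $I=(-1,1)$ the Poincar\'e metric $4ds^2/(1-s^2)^2$, with distance $d_I$, and let $\PPL(I,M)$ be the family of projectively parametrized lightlike geodesics from $I$ to a conformal manifold $M$. Chains of such curves define a pseudodistance $\delta_M$, and their velocities define a functional $F_M$ on lightlike vectors, see Section~\ref{sec:prelim}. Chalumeau proved the following counterpart of Royden's criterion \cite{Ro}.

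\begin{theorem}[{\cite[Thm.~A]{Ch}}]\label{thmA}
For a conformal manifold $M$ of signature $(p,q)$, conditions (1)--(5) below are equivalent. If $M$ is conformally flat, they are also equivalent to (6).
\begin{enumerate}
\item $\delta_M$ is a distance ($M$ is \emph{Markowitz hyperbolic}).
\item The topology of $\delta_M$ is the manifold topology.
\item $\delta_M$ is locally bi-Lipschitz to a Riemannian distance.
\item Locally, $F_M$ dominates a Riemannian norm on lightlike vectors.
\item $\PPL(I,M)$ is equicontinuous for some distance on $M$ that is locally bi-Lipschitz to a Riemannian one.
\item The family $\Conf(\D^{p,q},M)$ of conformal maps is equicontinuous for some such distance.
\end{enumerate}
Under these conditions, $\delta_M$ is a length metric.
\end{theorem}

Here $\D^{p,q}=(\Hyp^p\times\Hyp^q,[-g_{\Hyp^p}+g_{\Hyp^q}])$ is the \emph{diamond}.

\subsection{Quasi-homogeneous domains}
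A domain $\Omega$ is \emph{quasi-homogeneous} if $\Omega=\Conf(\Omega)\cdot K$ for some compact $K\subset\Omega$. Chalumeau and Galiay \cite{CG} showed that the bounded quasi-homogeneous domains of Minkowski space are diamonds. In \cite{Ch}, boundedness is weakened to inclusion in an \emph{Einstein--de Sitter half-space}, meaning one side of a spacelike hyperplane of $\R^{1,n}$. New examples then appear: the futures and pasts of spacelike subspaces, called \emph{homogeneous Bonsante domains}.

\begin{theorem}[{\cite[Thm.~E]{Ch}}]\label{thmB}
Let $n\geq2$. Every quasi-homogeneous domain $\Omega$ of an Einstein--de Sitter half-space of $\R^{1,n}$ is a homogeneous Bonsante domain or a diamond, possibly with an endpoint at infinity. Precisely, a similarity maps $\Omega$ onto one of the following:
\begin{enumerate}
\item $I^+(L)$, where $L$ is a spacelike linear subspace, $0\leq\dim L\leq n$;
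\item $I^+(0)\cap I^-(y)$, where $y\in I^+(0)$;
\item $I^+(0)\cap I^-(N)$, where $N$ is a lightlike affine hyperplane meeting $I^+(0)$.
\end{enumerate}
\end{theorem}

\subsection{Comparison with earlier work}
The only earlier proofs that we know are those of \cite{Ch}. There, Theorem~\ref{thmA} relies on the smooth convergence of uniformly convergent sequences in $\PPL(I,M)$ \cite[Sect.~3.2]{Ch}, on Markowitz's integral formula for $\delta_M$, and on Frances's theorem on limits of conformal maps \cite{Fr2}. We need none of these. Lemma~\ref{lem:jump} shows that the failure of (4) contradicts (1), (2), (3) and (5) at once, and (6) implies (5) directly. Two devices are kept from \cite{Ch}: the lightlike frame in Lemma~\ref{lem:upper}, and the squeezing of a diamond onto a lightlike segment.

The original proof of Theorem~\ref{thmB} uses Theorem~\ref{thmA} and a compactness criterion \cite[Prop.~5.1]{Ch}, which rests on Frances's theorem and on the normal Cartan connection. It also uses the causal structure of the universal cover of the Einstein universe and Bonsante's retraction \cite{Bo}. We retain its plan, which is to compare $\Omega$ with its hulls and to dilate it at a boundary point maximizing a time separation. Hull arguments of this kind also occur in \cite{Zi,CG}, and rescaling goes back to Benz\'ecri \cite{Be}, see also \cite{vLZ}. The simplification comes from three changes.
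\begin{itemize}
\item Compactness is read off the formula for a M\"obius transformation along a lightlike line. The estimate is an explicit form of the invariance of $F_M$.
\item Causal convexity and convexity both follow from the shape of hyperboloids. We need neither the universal cover nor a point fixed by the conformal group.
\item The final model is obtained by maximizing the dimension of the space of line directions of a convex domain.
\end{itemize}
The other theorems of \cite{Ch} are neither used nor reproved here.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:hyp} proves Theorem~\ref{thmA}. Sections~\ref{sec:compact} and~\ref{sec:qh} prove Theorem~\ref{thmB} and depend only on Section~\ref{sec:ein}.

\section{Preliminaries}\label{sec:prelim}

Conformal manifolds are smooth and connected, of signature $(p,q)$ with $p,q\geq1$ and $m=p+q\geq3$. A domain is a nonempty connected open set.

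\subsection{Minkowski space and the Einstein universe}\label{sec:ein}
We write $\ip{x}{y}$ for the scalar product of $\R^{p,q}$, with $p$ negative signs, and set $x^2=\ip{x}{x}$. The standard Euclidean norm is $|x|$. On $V=\R\times\R^{p,q}\times\R$, consider the quadratic form
$$Q(\alpha,x,\beta)=x^2-\alpha\beta .$$
Its projectivized null cone is the Einstein universe $\Ein^{p,q}$, on which $G=\mathrm{PO}(Q)$ acts conformally. We identify $\R^{p,q}$ with the open set $\{\alpha\neq0\}$ by $x\mapsto[1:x:x^2]$. The stabilizer of $\infty=[0:0:1]$ is the group of similarities of $\R^{p,q}$. The translation by $c$ and the inversion $x\mapsto-x/x^2$ are given by
\begin{equation}\label{eq:gen}
\tau_c(\alpha,x,\beta)=(\alpha,\;x+\alpha c,\;\beta+2\ip{c}{x}+\alpha c^2),\qquad \iota(\alpha,x,\beta)=(\beta,-x,\alpha).
\end{equation}
Note that $\iota$ exchanges $0$ and $\infty$, and normalizes the group of linear similarities.

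\begin{thm}[Liouville, see \cite{Ha,Fr1}]
A conformal map from a domain of $\Ein^{p,q}$ to $\Ein^{p,q}$ is the restriction of a unique element of $G$.
\end{thm}

Thus $\Conf(\Omega)$ is the stabilizer in $G$ of the domain $\Omega$. Also, a conformally flat manifold $M$ has a conformal developing map $\dev:\widetilde M\to\Ein^{p,q}$.

On $\R^{1,n}$, the time coordinate is $t$, the open future and past of a set $X$ are $I^\pm(X)$, and the closed cones of a point are $J^\pm(x)$. We put $I(x,y)=I^+(x)\cap I^-(y)$. A domain $\Omega$ is \emph{future complete} if $I^+(\Omega)\subset\Omega$. A \emph{future half-space} is the future of a spacelike hyperplane.

\subsection{The pseudodistance and the infinitesimal functional}
Let $S\theta=\theta'''/\theta'-\frac32(\theta''/\theta')^2$ be the Schwarzian derivative. A curve in $(M,[g])$ is a \emph{projectively parametrized lightlike geodesic} if it is constant or equals $\xi\circ\theta$, where $\xi$ is a maximal affinely parametrized lightlike geodesic of $g$, and
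\begin{equation}\label{eq:ode}
\theta'\neq0,\qquad S\theta+\tfrac{2}{m-2}\,\Ric_g\big(\xi'(\theta),\xi'(\theta)\big)\,(\theta')^2=0 .
\end{equation}
Equivalently, $S(\theta^{-1})=\frac2{m-2}\Ric_g(\xi',\xi')$. This class of curves depends only on $[g]$, see \cite{Ma}, with the sign as in \cite{Ch}. By the chain rule for $S$, the affine parameter of $\xi$ may be chosen freely, and a solution of \eqref{eq:ode} precomposed with a homography is again a solution.

A \emph{chain} from $x$ to $y$ is a finite sequence of arcs, each running from $\gamma_i(s_i)$ to $\gamma_i(t_i)$ along some $\gamma_i\in\PPL(I,M)$, whose concatenation joins $x$ to $y$. Its length is $\sum d_I(s_i,t_i)$, and $\delta_M(x,y)$ is the infimum of these lengths. Conformal maps and elements of $\PPL(I,M)$ are therefore $1$-Lipschitz. For $v$ lightlike, $F_M(v)$ is the infimum of the Poincar\'e norms of the vectors $w\in TI$ such that $\gamma_*w=v$ for some $\gamma\in\PPL(I,M)$. The homographies preserving $I$ act transitively on its unit vectors, so for $v\neq0$,
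\begin{equation}\label{eq:F}
F_M(v)=\inf\{2/\lambda\mid\lambda>0,\ \gamma\in\PPL(I,M),\ \gamma'(0)=\lambda v\}.
\end{equation}

\section{Characterizations of hyperbolicity}\label{sec:hyp}

Fix a metric $g$ in the conformal class. For $v\in TM$, let $\xi_v$ be the geodesic with initial velocity $v$. Let $\theta_v$ be the maximal solution of \eqref{eq:ode} along $\xi_v$ with $(\theta_v,\theta_v',\theta_v'')(0)=(0,1,0)$, and put $\eta_v=\xi_v\circ\theta_v$. By smooth dependence for ordinary differential equations, $(v,r)\mapsto\eta_v(r)$ is smooth on a neighborhood of $TM\times\{0\}$. Moreover $\eta_v'(0)=v$.

\subsection{Two lemmas}

\begin{lem}\label{lem:upper}
Let $d$ be a Riemannian distance on $M$. Every point has a neighborhood on which $\delta_M\leq Cd$ for some constant $C$. In particular, $\delta_M$ is finite and continuous.
\end{lem}

\begin{proof}
Take a frame $X_1,\dots,X_m$ of lightlike vector fields near $x_0$, and set $\phi_i^r(x)=\eta_{X_i(x)}(r)$. For some $\eps>0$ and all $x$ near $x_0$, the curves $s\mapsto\phi_i^{\eps s}(x)$ belong to $\PPL(I,M)$. Hence $\delta_M(x,\phi_i^r(x))\leq d_I(0,r/\eps)\leq3|r|/\eps$ for $|r|\leq\eps/2$. The map
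$$(x,r_1,\dots,r_m)\longmapsto\big(x,\ \phi_m^{r_m}\circ\dots\circ\phi_1^{r_1}(x)\big)$$
has invertible differential at $(x_0,0)$. Its local inverse gives smooth functions $r_i(x,y)$ vanishing on the diagonal. Near $(x_0,x_0)$, we get $\delta_M(x,y)\leq\frac3\eps\sum|r_i(x,y)|\leq Cd(x,y)$.
\end{proof}

\begin{lem}\label{lem:jump}
Suppose that condition (4) of Theorem~\ref{thmA} fails. Then there are $x\in M$ and $\gamma_k\in\PPL(I,M)$, with $\gamma_k(0)\to x$, such that every neighborhood of $x$ contains a point $y\neq x$ of the form $y=\lim\gamma_k(s_k)$ with $s_k\to0$.
\end{lem}

\begin{proof}
There are lightlike vectors $v_k$ converging to a nonzero $v\in T_xM$, with $F_M(v_k)\to0$. By \eqref{eq:F}, there are curves $\gamma_k=\xi_{v_k}\circ\theta_k$ in $\PPL(I,M)$ with $\theta_k(0)=0$ and $0<\lambda_k=\theta_k'(0)\to+\infty$. Set
$$h_k(r)=\frac{r}{\lambda_k+c_kr},\qquad c_k=\frac{\theta_k''(0)}{2\lambda_k}.$$
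Then $\theta_k\circ h_k$ solves \eqref{eq:ode} with initial data $(0,1,0)$. By uniqueness, $\gamma_k\circ h_k=\eta_{v_k}$ on any interval containing $0$ on which both sides are defined.

After extraction, the $c_k$ are all nonnegative or all nonpositive. Fix a small $r\neq0$ with $c_kr\geq0$ for all $k$. Between $0$ and $r$, the homography $h_k$ has no pole and $|h_k|\leq|r|/\lambda_k$. So for large $k$ both sides are defined there, and $s_k=h_k(r)$ satisfies
$$s_k\to0,\qquad\gamma_k(s_k)=\eta_{v_k}(r)\to\eta_v(r).$$
As $\eta_v'(0)\neq0$, the point $y=\eta_v(r)$ differs from $x$ for small $r$, and it tends to $x$ as $r\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}\leavevmode

\smallskip
\emph{\textbf{Step 1:} each of (1), (2), (3) and (5) implies (4).}
Suppose that (4) fails, and apply Lemma~\ref{lem:jump}. By continuity of $\delta_M$,
$$\delta_M(x,y)=\lim\delta_M(\gamma_k(0),\gamma_k(s_k))\leq\lim d_I(0,s_k)=0$$
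for points $y\neq x$ arbitrarily close to $x$. This excludes (1), (2) and (3). A distance $d$ as in (5) is continuous, so $d(\gamma_k(0),\gamma_k(s_k))\to d(x,y)>0$. This excludes equicontinuity at $0$.

\smallskip
\emph{\textbf{Step 2:} (4) implies all the other assertions.}
A partition of unity gives a Riemannian metric $h$ with $|v|_h\leq F_M(v)$ for all lightlike $v$. Every $\gamma\in\PPL(I,M)$ then satisfies $|\gamma'(s)|_h\leq2/(1-s^2)$. Integrating along chains yields $d_h\leq\delta_M$ on $M\times M$. With Lemma~\ref{lem:upper}, this proves (1), (2) and (3). Conditions (5) and (6) hold for the distance $\delta_M$, because the maps involved are $1$-Lipschitz and $\delta_{\D^{p,q}}$ is continuous. Finally, the $\delta_M$-length of the path traced by a chain is at most the length of the chain, so $\delta_M$ is a length metric.

\smallskip
\emph{\textbf{Step 3:} if $M$ is conformally flat, then (6) implies (5).}
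We first recall the bounded model of the diamond, see \cite{CG}. View $\Hyp^p$ and $\Hyp^q$ as the hyperboloids $x_0=\sqrt{1+|x|^2}$ and $y_0=\sqrt{1+|y|^2}$. The vector $(x_0+y_0,(x,y),y_0-x_0)\in V$ is null, and this parametrization pulls $Q$ back to $-g_{\Hyp^p}+g_{\Hyp^q}$. Hence $(x,y)/(x_0+y_0)$ identifies $\D^{p,q}$ conformally with a bounded domain $D\subset\R^{p,q}$ containing $0$. Fix lightlike vectors $u,u'$ with $\ip{u}{u'}=1$, and scale $D$ so that $|\ip{z}{u'}|\leq\frac12$ on $D$.

Let $\gamma\in\PPL(I,M)$ be non-constant, with lift $\tilde\gamma$ to $\widetilde M$. In flat charts, $\dev\circ\tilde\gamma$ is a lightlike line parametrized by a homography. So it is locally of the form $s\mapsto[w+sw']$, where $w,w'$ span a totally isotropic plane of $V$. A map of this form is determined by any of its germs, so one such formula holds on all of $I$. By Witt's theorem, after composing $\dev$ with an element of $G$, we have $w=(1,0,0)$ and $w'=(0,u,0)$, that is, $\dev(\tilde\gamma(s))=su$. The local diffeomorphism $\dev$ is injective on the compact set $\tilde\gamma([-\frac12,\frac12])$, hence on a neighborhood of it. Inverting it and projecting to $M$ gives a conformal map $\varphi:W\to M$ with $\varphi(su)=\gamma(s)$ for $|s|\leq\frac12$, where $W$ is a neighborhood of $[-\frac12,\frac12]u$.

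Let $A_\eps$ be the linear similarity that fixes $u$, multiplies $u'$ by $\eps^2$, and multiplies $\{u,u'\}^\perp$ by $\eps$. As $\eps\to0$, it converges to $z\mapsto\ip{z}{u'}u$ uniformly on $D$, so $A_\eps D\subset W$ for small $\eps$. Then $\psi=\varphi\circ A_\eps\in\Conf(D,M)$ satisfies $\psi(su)=\gamma(s)$ whenever $su\in D$. Since $D$ and $u$ do not depend on $\gamma$, equicontinuity of $\Conf(D,M)$ gives equicontinuity of $\PPL(I,M)$ at $0$. Precomposing with homographies gives it at every point of $I$. \qed

\section{Compactness for M\"obius transformations}\label{sec:compact}

From now on, the signature is $(1,n)$.

\begin{definition}
Let $U\subset\R^{1,n}$ be open and $x\in U$. The pair $(U,x)$ is \emph{$R$-round} if $|x|\leq R$ and, for every lightlike vector $v$,
$$|v|\leq1/R\ \Longrightarrow\ [x-v,x+v]\subset U\ \Longrightarrow\ |v|\leq R.$$
A family of pairs is \emph{uniformly round} if one value of $R$ works for all of them.
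\end{definition}

\begin{ex}\label{ex:round}
Let $K$ be a compact subset of an open set $\Omega$ contained in a future half-space $E$. The pairs $(U,x)$ with $\Omega\subset U\subset E$ and $x\in K$ are uniformly round. Indeed, we may assume that $E=\{t>0\}$, and a lightlike segment $[x-v,x+v]$ in $E$ satisfies $|v|=\sqrt2\,|t(v)|<\sqrt2\,t(x)$.
\end{ex}

\begin{lem}\label{lem:compact}
For each $R$, the elements $f\in G$ that map some $R$-round pair $(U,x)$ onto an $R$-round pair $(fU,y)$ form a relatively compact subset of $G$.
\end{lem}

\begin{proof}
The element $\iota\tau_{-y}f\tau_x\iota$ fixes $\infty$, so it is a similarity. Therefore
$$f=\tau_y\,A\,(\iota\tau_c\iota)\,\tau_{-x}$$
for some vector $c$ and linear similarity $A$. As $|x|,|y|\leq R$, it suffices to bound $c$, $A$ and $A^{-1}$ in terms of $R$. Let $v$ be lightlike with $|v|=1/R$, and put $\kappa=2\ip{c}{v}$. By \eqref{eq:gen}, $\iota\tau_c\iota$ sends $[1:sv:0]$ to $[1-\kappa s:sv:0]$. For $|s|\leq1$, the point $f(x+sv)$ lies in $fU\subset\R^{1,n}$. Hence $|\kappa|<1$, and
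$$f(x+sv)=y+\frac{s}{1-\kappa s}\,Av .$$
As $s$ runs through $[-1,1]$, the coefficient of $Av$ covers $[-\frac12,\frac12]$. Roundness of $(fU,y)$ gives $|Av|\leq2R$. The vectors $v$ span $\R^{1,n}$, so $c$ and $A$ are bounded, and $A=d_xf$. The same argument for $f^{-1}$ bounds $d_y(f^{-1})=A^{-1}$.
\end{proof}

\section{Quasi-homogeneous domains}\label{sec:qh}

\subsection{Convexity}
Let $w=(\alpha,c,\beta)\in V$ be nonzero with $Q(w)\leq0$. The projective hyperplane $\mathbf P(w^\perp)$ meets $\R^{1,n}$ in
$$Z(w)=\{x\mid\alpha x^2-2\ip{c}{x}+\beta=0\}.$$
If $\alpha=0$, this set is empty or is a spacelike or lightlike hyperplane. If $\alpha\neq0$, its equation is $(x-c/\alpha)^2=Q(w)/\alpha^2$, so it is a lightcone or a two-sheeted hyperboloid centered at $c/\alpha$. In all cases, \emph{$Z(w)$ is a union of at most two graphs $t=\phi(x_1,\dots,x_n)$ of $1$-Lipschitz functions on $\R^n$, and the top one is the graph of a convex function.} A future complete domain that misses $Z(w)$ lies above these graphs.

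Put $e_1=(0,0,1)$ and $e_2=(0,\partial_t,0)$. These vectors are orthogonal, with $Q(e_1)=0$ and $Q(e_2)=-1$. The half-space $E=\{t>0\}$ is a connected component of the complement of $\mathbf P(e_1^\perp)\cup\mathbf P(e_2^\perp)$ in $\Ein^{1,n}$.

\begin{prop}\label{prop:convex}
Let $\Omega$ be a quasi-homogeneous domain of a future half-space. Then $\Omega=I^+(\Omega)\cap I^-(\Omega)$. If $\Omega$ is future complete, then it is convex.
\end{prop}

\begin{proof}
We may assume that $\Omega\subset E$. Let $U$ be $I^+(\Omega)\cap I^-(\Omega)$ for the first assertion, and the convex hull of $\Omega$ for the second. In both cases $U$ is a domain and $\Omega\subset U\subset E$.

If $\Omega$ misses a set $Z(w)$ as above, then so does $U$. In the first case, $\Omega$ lies on one side of each graph; the upper side contains its own future and the lower side contains its own past. In the second case, $\Omega$ lies in the convex region above the top graph. Apply this to $w=f^{-1}e_1$ and $w=f^{-1}e_2$, where $f\in\Conf(\Omega)$ is lifted to $\mathrm O(Q)$. The connected set $fU$ misses both hyperplanes $\mathbf P(e_i^\perp)$ and contains $\Omega$, so
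$$\Omega\subset fU\subset E\qquad\text{for all }f\in\Conf(\Omega).$$

Let $x_k\in\Omega$ converge to $a\in U$. Choose $f_k\in\Conf(\Omega)$ with $f_kx_k$ in a fixed compact set $K\subset\Omega$. The pairs $(U,x_k)$ and $(f_kU,f_kx_k)$ are uniformly round by Example~\ref{ex:round}. By Lemma~\ref{lem:compact}, a subsequence of $(f_k)$ converges in $G$. Along it, $\lim f_ka=\lim f_kx_k\in K$. Thus $f_ka\in\Omega$ for some $k$, and $a\in\Omega$. So $\Omega$ is open and closed in $U$, and $\Omega=U$.
\end{proof}

\subsection{Rescaling}
Let $\Omega$ be a domain of a future half-space and $x\in\Omega$. The set $\overline\Omega\cap J^-(x)$ is compact. A \emph{foot} of $x$ is a point $a$ of this set minimizing $(a-x)^2$. Since $\Omega$ is open, the minimum is negative, so $x\in I^+(a)$.

\begin{prop}\label{prop:rescale}
Let $\Omega$ be a quasi-homogeneous domain of a future half-space, and let $a$ be a foot of $x\in\Omega$. There is $f\in G$ such that $T=f\Omega$ is a future complete domain of a future half-space. If $\Omega$ is convex, one can take $T=\R_{>0}(\Omega-a)$.
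\end{prop}

\begin{proof}
Translate and dilate so that $a=0$ and $x^2=-1$. Since $0\in\overline\Omega$, we have $I^+(0)\subset I^+(\Omega)$, so $I(0,x)\subset\Omega$ by Proposition~\ref{prop:convex}. Let $k\geq2$ be an integer. For $z\in k\Omega\cap J^-(kx)$, the definition of a foot gives $(z/k-x)^2\geq x^2$, that is,
\begin{equation}\label{eq:foot}
2k\ip{z}{x}\leq z^2 .
\end{equation}

The pairs $(k\Omega,x)$ are uniformly round. Indeed, $k\Omega$ contains the neighborhood $I(0,2x)$ of $x$. Next, let $v$ be future lightlike with $x-v\in k\Omega$, and put $\sigma=-\ip{x}{v}\geq0$. For $z=x-v$, inequality \eqref{eq:foot} reads $2k(\sigma-1)\leq2\sigma-1$, whence $\sigma\leq\frac32$. As $x$ is timelike, this bounds $|v|$.

Write $x/k=h_kx_k$, with $h_k\in\Conf(\Omega)$ and $x_k$ in a fixed compact subset of $\Omega$. Let $f_k$ be $h_k$ followed by the dilation of ratio $k$. It maps $(\Omega,x_k)$ onto $(k\Omega,x)$. By Example~\ref{ex:round} and Lemma~\ref{lem:compact}, we may restrict $k$ to a subsequence along which $f_k\to f\in G$. Put $T=f\Omega$. Then:
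\begin{enumerate}
\item[(a)] every $z\in T$ lies in $k\Omega$ for large $k$, because $f_k^{-1}z\to f^{-1}z\in\Omega$;
\item[(b)] if a fixed neighborhood of $z$ lies in $k\Omega=f_k\Omega$ for large $k$, then $z\in T$, because $f_k(f^{-1}z)\to z$.
\end{enumerate}

Let $z\in T$. For large $k$, we have $z\in k\Omega\cap J^-(kx)$ by (a), so \eqref{eq:foot} forces $\ip{z}{x}\leq0$. Being open, $T$ lies in the future half-space $\{\ip{\cdot}{x}<0\}$. Also $I(z,kx)\subset k\Omega$ for large $k$, by Proposition~\ref{prop:convex}. These open sets increase to $I^+(z)$, so $I^+(z)\subset T$ by (b). Finally, if $\Omega$ is convex, the sets $k\Omega$ increase to $\R_{>0}\Omega$, which equals $T$ by (a) and (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
After a similarity, possibly reversing time, we have $\Omega\subset E$.

\smallskip
\emph{\textbf{Step 1:} $\Omega$ is the image of some $I^+(L)$ by an element of $G$.}
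Call a \emph{model} any image of $\Omega$ under $G$ that is a future complete domain of a future half-space. Models exist by Proposition~\ref{prop:rescale}. They are quasi-homogeneous, hence convex by Proposition~\ref{prop:convex}. For a model $T$, the linear subspace
$$L(T)=\{v\mid T+\R v=T\}$$
is parallel to the boundary of the half-space, so it is spacelike. Choose $T$ with $\dim L(T)$ maximal. Replacing $T$ by the model $\R_{>0}(T-a)$, where $a$ is any foot, does not shrink $L(T)$. We may thus assume that $T$ is a convex cone with vertex $0$. Put $L=L(T)$.

Let $x\in T$, with foot $a$. As $T$ is an open convex cone and $a\in\overline T$, we have $T+\R_{\geq0}a=T$. Hence
$$\R_{>0}(T-a)=T-\R_{>0}a=T+\R a .$$
This set is a model by Proposition~\ref{prop:rescale}, and it is invariant under $L+\R a$. By maximality, $a\in L$, so $x\in I^+(L)$. Conversely, $L\subset\overline T$ gives $I^+(L)\subset I^+(T)\subset T$. Thus $T=I^+(L)$.

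\smallskip
\emph{\textbf{Step 2:} either $\Omega$ is similar to $I^+(L)$, or $L=0$.}
Write $\Omega=fT$ with $f\in\mathrm O(Q)$, and put $w_i=f^{-1}e_i=(\alpha_i,c_i,\beta_i)$. Since $\Omega\subset E$, the domain $T$ misses $Z(w_1)$ and $Z(w_2)$.

If $\alpha_1=\alpha_2=0$, then $c_1^2=\ip{c_1}{c_2}=0$ and $c_2^2=-1$, so $c_1=0$. Then $f$ fixes $\infty$ and is a similarity, and $\Omega$ is of type (1). Assume from now on that some $\alpha_i$ is nonzero. For such an $i$, the domain $T$ lies above the top sheet of $Z(w_i)$, so
\begin{equation}\label{eq:cone}
T\subset I^+(c_i/\alpha_i).
\end{equation}
Hence $T$ contains no line, $L=0$, and $T=I^+(0)$.

\smallskip
\emph{\textbf{Step 3:} the three positions of a diamond.}
Suppose that $\alpha_1=\beta_1=0$. Then $c_1$ is a nonzero lightlike vector orthogonal to $c_2$, and $\alpha_2\neq0$. The point $0\in\overline T$ lies on or above the top sheet of the hyperboloid $Z(w_2)$, so its center $c_2/\alpha_2$ is timelike. This is a contradiction. Now $\iota$ preserves $T$, and replacing $f$ by $f\iota$ exchanges $\alpha_1$ and $\beta_1$. We may therefore assume that $\alpha_1\neq0$.

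Put $b=-c_1/\alpha_1$. By \eqref{eq:cone}, $b\in J^+(0)$. Both $f$ and $\iota\tau_b$ send $-b$ to $\infty$, so they differ by a similarity. Thus $\Omega$ is similar to $\iota(I^+(b))$. If $b=0$, this is $I^+(0)$, of type (1). If $b$ is timelike, it is $I(0,\iota b)$, of type (2), since $\iota$ is a conformal involution of $I^+(0)$ reversing time. If $b$ is nonzero and lightlike, then $(\iota x-b)^2=(1+2\ip{b}{x})/x^2$, so
$$\iota(I^+(b))=\{x\in I^+(0)\mid1+2\ip{b}{x}>0\},$$
which is of type (3). \qed

\end{document}
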